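# Universal quantum state preparation with guaranteed fidelity via pulse reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steering a system between arbitrary states with a few allowed pulses is a basic task of quantum control. The revised greedy algorithm of He et al. does this without training, but it cannot guarantee a fidelity. We give deterministic, training-free algorithms that use the same pulses and reach fidelity $1-\varepsilon$ for every pair of states, with design time polynomial in $\log(1/\varepsilon)$. For any universal set of single-qubit pulses, whether or not it contains inverses, $O(\log^{2.03}(1/\varepsilon))$ pulses suffice. The best previous exponent was 2.988. For the Xmon qubit the exponent falls to $1+o(1)$, where 1 is a lower bound. For two qubits it falls from about 12 to 6.33. The main tool is that a qubit pulse sequence played backwards gives its exact inverse, up to conjugation by a fixed half-turn.

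## 1. Introduction

A quantum processor runs an algorithm through the operations native to its hardware. These are often limited to a few pulse heights and one pulse duration, and some pulses cannot be undone. In a singlet-triplet qubit in a double quantum dot (DQD), for example, the field gradient is fixed and the exchange coupling is non-negative.

He et al. [1] proposed a revised greedy algorithm for driving any state to any other with such pulses. Their best mean fidelities over sampled tasks are 0.983 and 0.999 for one DQD or Xmon qubit, and 0.938 and 0.977 for two. Reinforcement learning has also been applied to the problem [2]. Neither approach proves that a requested fidelity will be reached.

Guarantees come from Solovay–Kitaev algorithms [3], which approximate a unitary to error $2^{-n}$ with $O(n^\alpha)$ gates. When inverses are available, Kuperberg [4] obtained $\alpha=1.441$, and Yehuda [5] obtained $1.138$ for a qubit. Without inverses, Bouland and Giurgică-Tiron [6] obtained $\alpha\approx\log_{3/2}(8d^2+1)$ in dimension $d$. Bouland, Shyaka and Zhang [7] recently reached $2.988$ for a qubit, and $2.138$ if the Pauli gates are available. Number-theoretic methods give length $O(n)$ for special gate sets such as Clifford+$T$, with running times that rest on heuristic hypotheses [8].

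In this paper we improve these exponents as follows.

| Pulse set | Previous | This paper |
|---|---|---|
| Qubit, arbitrary | 2.988 [7] | **2.03** |
| Qubit, with Paulis | 2.138 [7] | **1.58** |
| Qubit, with inverses and a rotation of even order $\ge4$ | 1.138 [5] | **$1+o(1)$** |
| Dimension $d$, arbitrary | $\log_{3/2}(8d^2+1)$ [6] | **$\log_2(5d^2)$** |

Kuperberg's method aims a small rotation by conjugating it, which requires exact inverses [4, 7]. We recover this ability in two ways. We work with pairs of sequences, so that a common factor cancels without being inverted. We then convert a pair into one sequence by reversal.

Section 2 describes the method, Section 3 proves the results, and Section 4 concludes. The models of [1] are treated in Section 5.

## 2. Method

Let $\mathcal A$ be a finite set of pulses generating a dense subgroup of $SU(d)$. A *word* is a product of pulses, without inverses, and we use one symbol for a word and its value. A closed subsemigroup of a compact group is a group, so words are dense. Any fixed precision can therefore be served from a finite table. Constants may depend on $\mathcal A$, and real arithmetic has unit cost.

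In this section $d=2$. We identify $SU(2)$ with the unit quaternions $w_0+w_1i+w_2j+w_3k$, so that the operator norm is the Euclidean norm. Bloch vectors are unit imaginary quaternions, and we write $g\cdot u=gug^{-1}$. Note that $|g\cdot u-g'\cdot u|\le2|g-g'|$.

### 2.1 Reversal and exchange

The proper closed subgroups of $SO(3)$ are the subgroups of $O(2)$ and the three polyhedral groups. Hence **two non-commuting rotations by angles below $2\pi/5$ generate a dense subgroup.**

Choose words $U_1,U_2$ close to $e^{i/10},e^{j/10}$, and put $a=U_1U_2$ and $b=U_2U_1$. These are conjugate, do not commute, and generate a dense subgroup. Their imaginary parts have equal length, so the sum and difference of those parts are orthogonal. In a suitable frame,

$$a=a_0+a_1i+a_3k,\qquad b=a_0-a_1i+a_3k .$$

This normal form is used in [5]. For the rest of this section, all words are in the letters $a,b$.

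Let $W^{\rm r}$ be $W$ read backwards, and let $W^*$ be $W$ with $a$ and $b$ exchanged. The map $g\mapsto jg^{-1}j^{-1}$ reverses products and fixes $a$ and $b$. Conjugation by $k$ exchanges $a$ and $b$. Therefore

$$W^{\rm r}=jW^{-1}j^{-1}=j^{-1}W^{-1}j,\qquad W^*=kWk^{-1}.\tag{1}$$

Thus reversal negates $w_2$, and exchange negates $w_1$ and $w_2$. The reversal symmetry is classical in the theory of $SL_2$ traces [9]. Neither $j$ nor $k$ needs to be a word.

For any words $X,C$, equation (1) gives

$$XCX^{\rm r}=(XsX^{-1})\,j,\qquad s=Cj^{-1}.\tag{2}$$

If $C$ is close to $j$, this is an exact conjugation of the small rotation $s$.

### 2.2 Four tasks

The algorithm solves four tasks by mutual recursion.

- $\mathrm{Aim}(u,v,n)$ returns $X$ with $|X\cdot u-v|\le2^{-n}$.
- $\mathrm{Meet}(u,v,n)$ returns $P,Q$ with $|P\cdot u-Q\cdot v|\le2^{-n}$.
- $\mathrm{Split}(g,n)$ returns $P,Q$ with $|Q^{-1}P-g|\le2^{-n}$.
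- $\mathrm{Step}(n)$ returns $A,B$ with $2^{-n}\le|B^{-1}A-1|\le2^{36-n}$.

Let $V(t),M(t),D(t),S(t)$ be the largest total output lengths of these four tasks, in this order, over precisions $n\le t$.

**Lemma 1.** One call to Split gives a word $C=\mathrm{Half}(n)$ of length at most $D(n)$ with $2^{-n}\le|C-j|\le3\cdot2^{-n}$.

*Proof.* Choose $g$ with $|g-j|=2^{1-n}$, let $(P,Q)=\mathrm{Split}(g,n)$, and put $C=PQ^{\rm r}$. By (1),

$$Cj^{-1}=Pj^{-1}Q^{-1}=Q\,(Q^{-1}Pj^{-1})\,Q^{-1}.$$

Hence $|C-j|=|Q^{-1}P-j|$, which lies in the stated range. ∎

**Lemma 2.** Let $s=\cos\theta+e\sin\theta$, where $e$ is a unit axis and $0<\theta\le\pi/3$.

1. If $|u-v|\le|s-1|$, then $s'\cdot u=v$ for some conjugate $s'$ of $s$.
2. If $|r-1|\le|s-1|$, then $r=s_2s_1$ for some conjugates $s_1,s_2$ of $s$.

*Proof.* (1) If $u=v$, take the axis $u$. Otherwise let $2\delta\le\theta$ be the angle between $u$ and $v$, and take the axis

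$$e'=\cos\gamma\,\frac{u\times v}{|u\times v|}+\sin\gamma\,\frac{u+v}{|u+v|},\qquad\cos\gamma=\frac{\tan\delta}{\tan\theta}.$$

The vectors $u,v$ have equal components along $e'$. Their projections perpendicular to $e'$ differ by the angle $2\arctan(\tan\delta/\cos\gamma)=2\theta$.

(2) Write $r=\cos\phi+\rho\sin\phi$ with $0\le\phi\le\theta$. Give $s_1$ an axis $e_1$ with $\langle e_1,\rho\rangle=\tan(\phi/2)/\tan\theta$. Then $s_2=rs_1^{-1}$ has real part $\cos\theta$, so it is conjugate to $s$. ∎

The next lemma gives correction rounds that always make progress. The use of two aimed rotations in (4) is Kuperberg's zigzag [4].

**Lemma 3.** For $n\ge36$ and $m\ge1$, Meet, Split and Aim can be solved at precision $n+m$ with output lengths at most, respectively,

$$M(n)+S(n)+2V(m+37),\tag{3}$$
$$D(n)+2S(n)+4V(m+37),\tag{4}$$
$$M(n)+D(n)+2V(m+37).\tag{5}$$

*Proof.* For Meet and Split, let $(A,B)=\mathrm{Step}(n)$ and $s=B^{-1}A$. For Aim, let $C=\mathrm{Half}(n)$ and $s=Cj^{-1}$. In each case $2^{-n}\le|s-1|\le2^{36-n}$, so Lemma 2 applies. Write $s=\cos\theta+e\sin\theta$.

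Every inner call to Aim below has precision $m+37$. If a conjugate $s'$ of $s$ has axis $e'$, and $|G\cdot e-e'|\le2^{-m-37}$, then

$$|GsG^{-1}-s'|=\sin\theta\,|G\cdot e-e'|\le2^{-n-m-1}.\tag{6}$$

*Meet.* Let $(P,Q)=\mathrm{Meet}(u,v,n)$. Choose $s'$, with axis $e'$, that carries $P\cdot u$ to $Q\cdot v$. Let $X=\mathrm{Aim}(e',e)$ and return $(AXP,\,BXQ)$. The new error is

$$|(X^{-1}sX)\cdot(P\cdot u)-Q\cdot v|\le2|X^{-1}sX-s'|\le2^{-n-m}.$$

*Split.* Let $(P,Q)=\mathrm{Split}(g,n)$. Factor $QgP^{-1}=s_2s_1$, with axes $e_2,e_1$. Let $X=\mathrm{Aim}(e_1,e)$, and then $Y=\mathrm{Aim}((BX)\cdot e_2,\,e)$. Return

$$P'=AYAXP,\qquad Q'=BYBXQ.$$

With $Z=YBX$, multiplication gives

$$Q'^{-1}P'=Q^{-1}(Z^{-1}sZ)(X^{-1}sX)P.$$

By (6), this is within $2^{-n-m}$ of $Q^{-1}s_2s_1P=g$.

*Aim.* Put $v'=j^{-1}\cdot v$ and $(P,Q)=\mathrm{Meet}(u,v',n)$. Choose $s'$, with axis $e'$, that carries $P\cdot u$ to $Q\cdot v'$. Let $X=\mathrm{Aim}(e,\,j\cdot e')$ and return

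$$W=Q^{\rm r}XCX^{\rm r}P.$$

By (1) and (2), $W=jQ^{-1}(GsG^{-1})P$ with $G=j^{-1}X$. Hence

$$|W\cdot u-v|=|(GsG^{-1})\cdot(P\cdot u)-Q\cdot v'|\le2^{-n-m}.$$

Counting the factors in each output gives (3)–(5). ∎

### 2.3 Fine steps from coarse words

It remains to construct Step from much coarser data. We use the echo $E(W)=WW^*$, which also appears in [5, 7]. Its four components are

$$E(W)=(1-2w_3^2,\;2w_2w_3,\;-2w_1w_3,\;2w_0w_3).\tag{7}$$

**Lemma 4.** For $N\ge51$ and $m=\lfloor N/17\rfloor$, $\mathrm{Step}(N)$ can be solved with length at most

$$16D(2m)+32V(m+1).\tag{8}$$

*Proof.* Let $C=\mathrm{Half}(2m)$, and write $Cj^{-1}=\cos\theta+e\sin\theta$. With $\eta=2^{-m}\le1/8$, we have $0.99\eta^2\le\sin\theta\le3\eta^2$. Let

$$X=\mathrm{Aim}\big(e,\;\eta i+\eta j+\sqrt{1-2\eta^2}\,k,\;m+1\big).$$

Then $X\cdot e=xi+yj+zk$ with $x,y\in[\eta/2,3\eta/2]$ and $z\in[0.9,1]$. By (2), the word $F=XCX^{\rm r}$ has components

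$$(f_0,f_1,f_2,f_3)=(-y\sin\theta,\;-z\sin\theta,\;\cos\theta,\;x\sin\theta).$$

The word $F^2$ has components $(2f_0^2-1,\,2f_0f_1,\,2f_0f_2,\,2f_0f_3)$. By (7), the $i$-component of $E(E(W))$ is $-8w_0w_1w_3^2$. So the $i$-component of $A=E(E(F^2))$ is

$$64(1-2f_0^2)f_0^3f_1f_3^2.$$

The word $B=(A^{\rm r})^*$ differs from $A$ only in the sign of that component. Therefore

$$|B^{-1}A-1|=|A-B|=128(1-2f_0^2)\,x^2y^3z\sin^6\theta.$$

This is at least $4(0.99)^7(0.9)\eta^{17}>\eta^{17}$, and at most $128(3/2)^53^6\eta^{17}<2^{20}\eta^{17}$. Since $N-16\le17m\le N$, the pair $(A,B)$ solves $\mathrm{Step}(N)$. It contains 16 words of the same length as $F$. ∎

**Algorithm 1.** Fix a large constant $N_0$. At precision $N$:

1. If $N\le N_0$, answer any of the four tasks from a table.
2. Otherwise solve Aim by Lemma 3 with $n=\lceil N/2\rceil$ and $m=N-n$.
3. Solve Meet and Split by Lemma 3 with $n=\lceil2N/3\rceil$ and $m=N-n$.
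4. Solve Step by Lemma 4.

To approximate a target $g$, compute $(P,Q)=\mathrm{Split}(-g,N+3)$ and $C=\mathrm{Half}(N+3)$, and output $CQ^{\rm r}CP$.

## 3. Results

To prepare $|\varphi\rangle$ from $|\psi\rangle$, choose $g\in SU(d)$ taking one to the other up to phase. A word within $2^{-N}$ of $g$ has fidelity at least $1-4^{-N}$. So $N=\lceil\frac12\log_2(1/\varepsilon)\rceil$ suffices.

Conversely, words of length at most $\ell$ reach at most $|\mathcal A|^{\ell+1}$ states. Each of these has fidelity at least $1-\varepsilon$ with a fraction $\varepsilon^{d-1}$ of all targets. Any method therefore needs $\Omega(\log(1/\varepsilon))$ pulses in the worst case.

### 3.1 Universal single-qubit state preparation

**Theorem 1.** Let a finite set $\mathcal A$ generate a dense subgroup of $SU(2)$. Given $g$ and $N$, a deterministic algorithm finds, in time $\mathrm{poly}(N)$, a word within $2^{-N}$ of $g$. Its length is

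- **(a)** $O(N^{2.03})$ in general;
- **(b)** $O(N^{1.58})$ if the Pauli gates are words, up to phase;
- **(c)** $N\,2^{O(\sqrt{\log N})}$ if each pulse's inverse is a word and some word is a Bloch rotation of even order at least 4.

*Proof of (a).* By (1), $jQ^{\rm r}jP=-Q^{-1}P$. The output of Algorithm 1 therefore has error at most $(1+3+3)2^{-N-3}<2^{-N}$ and length at most $3D(N+3)$.

Put $\alpha=2.03$. We claim that, for some constant $K$,

$$(D,V,M,S)(N)\le K\,(1,\;0.72,\;0.498,\;0.282)\,N^\alpha.\tag{9}$$

We use $4.084<2^\alpha<4.085$, $3^\alpha>9.301$ and $17^\alpha>314$. Substitute (9) into (4), (5), (3) and (8), ignoring bounded additive shifts in the arguments for now. The resulting coefficients of $KN^\alpha$ are

$$
\begin{aligned}
D:&\quad\frac{(1+2\cdot0.282)2^\alpha+4\cdot0.72}{3^\alpha}<0.9966<1,\\
V:&\quad\frac{0.498+1+2\cdot0.72}{2^\alpha}<0.7194<0.72,\\
M:&\quad\frac{(0.498+0.282)2^\alpha+2\cdot0.72}{3^\alpha}<0.4975<0.498,\\
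S:&\quad\frac{16\cdot2^\alpha+32\cdot0.72}{17^\alpha}<0.2816<0.282.
\end{aligned}
$$

The shifts multiply these coefficients by $1+O(1/N)$. Choose $N_0$ so that the strict inequalities survive for $N>N_0$, and so that every recursive call has precision at most $3N/4$. Choose $K$ so that (9) holds for $N\le N_0$. Induction proves (9).

Each call makes at most four further calls, and the depth is $O(\log N)$. The running time is therefore polynomial. Expanding $a,b$ into pulses costs a constant factor in length. ∎

*Proof of (b).* We use the Pauli stick proposition of [7]. For small $\delta$, it gives a word of length $O(\log^q(1/\delta))$, with $q<1.138$, in the Paulis and one seed gate. Its value is within $\delta/5$ of $e^{-i\delta\sigma_z}$, provided the seed is implemented to within $c/\log^q(1/\delta)$ for a fixed $c>0$. The word and the seed are computed in time $\mathrm{polylog}(1/\delta)$.

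Take $\delta=2^{1-n}$ and compile the seed by (a). This solves $\mathrm{Step}(n)$ with $B$ empty and with $A$ of length $O(n^{1.138})$.

Start Split from a table. Repeat its round from Lemma 3 with these steps and with $m=\lceil N^{0.56}\rceil$, solving Aim by Algorithm 1. That round uses no reversal, so $A$ may contain any pulses. After $O(N^{0.44})$ rounds, the length is

$$O\big(N^{0.44}(N^{1.138}+N^{0.56\cdot2.03})\big)=O(N^{1.58}).$$

Because $B$ is empty, $Q$ remains a word in $a,b$. Lemma 1 and the final word $CQ^{\rm r}CP$ reverse only $Q$, so both still apply. ∎

*Proof of (c).* Adjoin the inverses to $\mathcal A$, at a constant factor in length. Choose the frame so that the even-order rotation has axis $k$. Then $k$ and $-1=k^2$ are words. For a word $U$, put $h(U)=\langle U\cdot k,k\rangle$. The word

$$J(U)=UkU^{-1}k^{-1}$$

has real part $h(U)$ and zero $k$-component. We first raise this real part to a power $p$ while multiplying the length by $p$, up to an additive constant. The identities used are forms of known composite-pulse and fixed-point sequences [10–12].

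Suppose first that 4 divides the order. Then $T=e^{\pi k/4}$ is a word. Since $UTU^{-1}$ is a quarter-turn about $U\cdot k$, we have $h(UTU^{-1})=h(U)^2$. In this case put $p=2$.

Otherwise an odd prime $p=2r+1$ divides the order, and $T=e^{2\pi k/p}$ is a word. Let $J$ have real part $h$ and zero $k$-component, and set

$$\Pi=J_rJ_{r-1}\cdots J_{-r},\qquad J_l=T^lJT^l.$$

In a suitable basis diagonalizing $k$, we have $J_l=\mathsf J(\omega^l)$, where

$$\mathsf J(t)=\begin{pmatrix}ht&\beta\\-\beta&h/t\end{pmatrix},\qquad\beta\in\mathbb R,\quad\omega=e^{4\pi i/p}.$$

Following the argument for Chambers' relation [13], consider the Laurent polynomial

$$\operatorname{tr}\big[\mathsf J(\omega^rt)\cdots\mathsf J(\omega^{-r}t)\big].$$

Its exponents lie in $[-p,p]$. Cyclicity of the trace makes it invariant under $t\mapsto\omega t$. It is odd, because $\mathsf J(-t)=-\sigma_z\mathsf J(t)\sigma_z$. So it equals $h^p(t^p+t^{-p})$, and $\operatorname{tr}\Pi=2h^p$.

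Next, $J_l^{\mathsf T}=\sigma_zJ_l\sigma_z$ and $\overline{J_l}=J_{-l}$ give $\Pi^{\mathsf T}=\sigma_z\overline\Pi\sigma_z$. The diagonal of $\Pi$ is therefore real. Thus $\Pi$ has real part $h^p$ and zero $k$-component, and the construction can be iterated.

In either case, $l$ iterations produce a word $J$ with real part $h(U)^{p^l}$. Its length is $O(p^l)$ times that of the seed $U$. Given $n$, choose $l$ with $n\le p^l<pn$. Use (a) to find $U$ of length $O(\log^3n)$ with

$$\big|h(U)-2^{-n/p^l}\big|\le p^{-l}/8.$$

Then $2^n\operatorname{Re}J\in[3/4,4/3]$. Since $J^2+1=2(\operatorname{Re}J)J$, the word $A=k^2J^2$, with $B$ empty, solves $\mathrm{Step}(n)$. Hence $S(n)=O(n\log^3n)$.

With inverses, $Q^{-1}P$ is itself a word. Split then compiles $g$ directly and also solves Aim, with $V(n)\le D(n+1)$. Fix $R=\lceil2^{\sqrt{\log_2N}}\rceil$. At precision $n\le N$, start from a table and apply at most $R$ Split rounds with $m=\lceil n/R\rceil$. This gives

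$$D(n)\le O(1)+R\,[\,2S(n)+4D(n/R+39)\,].$$

At depth $t$ the precision is at most $N/R^t+78$. The recursion therefore reaches a fixed table by depth $t_0=\lceil\log_RN\rceil=O(\sqrt{\log N})$. Summing over depths,

$$D(N)=O\Big(\sum_{t\le t_0}(4R)^tR\,(N/R^t+1)\log^3N\Big)=N\,2^{O(\sqrt{\log N})}.$$

The number of calls is polynomial in $N$. ∎

### 3.2 Universal two-qubit state preparation

Reversal does not supply inverses for $d>2$. We instead use a word that depends weakly but invertibly on one of its factors. A qubit construction of this kind appears in [7], and averaging over Weyl operators is used in [6, 14].

**Theorem 2.** Let a finite set $\mathcal A$ generate a dense subgroup of $SU(d)$, with $d\ge2$ fixed. Given $g$ and $N$, a deterministic algorithm finds, in time $\mathrm{poly}(N)$, a word within $2^{-N}$ of $g$ of length $O(N^{\log_2(5d^2)})$.

*Proof.* Let $P_x$, for $x\in\mathbb Z_d^2$, be the Weyl operators scaled to determinant one. They satisfy $\sum_x\mathrm{Ad}(P_x)=0$ on $\mathfrak{su}(d)$. Fix an order of the labels. For small $\xi,\tau_x\in\mathfrak{su}(d)$, define

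$$\Phi(\xi,\tau)=\log\prod_x\exp\big(\mathrm{Ad}(e^{\tau_x}P_x)\xi\big).$$

This map is analytic, $\Phi(0,\tau)=0$, and

$$\partial_\xi\Phi=\Lambda(\tau)+O(\|\xi\|+\|\tau\|^2),\qquad\Lambda(\tau)=\sum_x\mathrm{ad}(\tau_x)\mathrm{Ad}(P_x).$$

*An invertible response exists.* Allow the $\tau_x$ to be complex traceless matrices. We have $\mathrm{Ad}(P_x)P_y=\chi_y(x)P_y$ with distinct characters $\chi_y$. Hence

$$\Lambda(\tau)P_y=[\hat\tau_y,P_y],\qquad\hat\tau_y=\sum_x\chi_y(x)\tau_x.$$

By Fourier inversion, the $\hat\tau_y$ can be chosen freely.

Each $P_y$ with $y\ne0$ fails to commute with at least half of the Weyl operators. Hall's theorem therefore gives a permutation $\pi$ of the nonzero labels such that $P_{\pi(y)}$ never commutes with $P_y$. Take $\hat\tau_y=P_{\pi(y)-y}$. Then $\Lambda(\tau)P_y$ is a nonzero multiple of $P_{\pi(y)}$.

So $\det\Lambda$ is a nonzero polynomial. It is consequently nonzero at some tuple $\tau^\circ$ in $\mathfrak{su}(d)$. Put $\Lambda^\circ=\Lambda(\tau^\circ)$.

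*Solving for the correction.* Let $\eta=2^{-n}$ with $n$ large. For a small constant $\kappa$, the conditions $\|\tau-\eta\tau^\circ\|\le\kappa\eta$ and $\|\xi\|\le2\kappa\eta$ imply

$$\|(\eta\Lambda^\circ)^{-1}\partial_\xi\Phi-1\|\le\tfrac12.$$

Thus $\Phi$ is $O(\eta)$-Lipschitz in $\xi$ on this ball. Let $\kappa'=\kappa/(2\|(\Lambda^\circ)^{-1}\|)$. For $\|\zeta\|\le\kappa'\eta^2$, the map

$$\xi\mapsto\xi+(\eta\Lambda^\circ)^{-1}\big(\zeta-\Phi(\xi,\tau)\big)$$

is a $\frac12$-contraction of the ball $\|\xi\|\le\kappa\eta$. Iteration solves $\Phi(\xi,\tau)=\zeta$, gaining a bit of accuracy each time.

*One round.* Number the labels $1,\dots,d^2$, and let $c$ be a large constant. Put $h_x=e^{\eta\tau_x^\circ}P_x$ and $h_0=1$. Compile $C_x\approx h_{x-1}^{-1}h_x$ at precision $n+c$. Then $C_1\cdots C_x=e^{\tau_x}P_x$ with $\|\tau-\eta\tau^\circ\|\le\kappa\eta$. With $H=C_1\cdots C_{d^2}$,

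$$C_1e^\xi C_2e^\xi\cdots C_{d^2}e^\xi=e^{\Phi(\xi,\tau)}H.$$

Compile $A\approx gH^{-1}$ at precision $2n+c$, and solve $\Phi(\xi,\tau)=\log(A^{-1}gH^{-1})$. Compile $X\approx e^\xi$ at precision $n+m+c$. By the Lipschitz bound, the word $AC_1X\cdots C_{d^2}X$ is within $2^{-2n-m}$ of $g$. The length $L$ therefore satisfies

$$L(2n+m)\le L(2n+c)+d^2L(n+c)+d^2L(n+m+c).$$

*The exponent.* Let $2^\alpha=5d^2$, and define $\mu>0$ by $(1+\mu/2)^\alpha=5/2$. Then $(1+\mu)^\alpha<25/4$, so

$$2^\alpha+d^2+d^2(1+\mu)^\alpha<12.25\,d^2<12.5\,d^2=(2+\mu)^\alpha.$$

Take $n=\lfloor N/(2+\mu)\rfloor$ and $m=N-2n$. The induction used for Theorem 1(a) gives $L(N)=O(N^\alpha)$. The recursion has bounded branching and logarithmic depth, so it runs in polynomial time. ∎

Section 5 verifies the hypotheses of both theorems for the models of [1], which gives the following.

**Corollary.** With the pulse heights and durations of [1], every state can be driven to every other with fidelity at least $1-\varepsilon$. The design time is $\mathrm{polylog}(1/\varepsilon)$, and the number of pulses is

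- $O(\log^{2.03}(1/\varepsilon))$ for one DQD qubit;
- $\log^{1+o(1)}(1/\varepsilon)$ for one Xmon qubit;
- $O(\log^{6.33}(1/\varepsilon))$ for two qubits on either platform.

### 3.3 Universal state preparation with noise

Suppose that noise changes the Hamiltonian by at most $\delta$ in norm throughout a sequence of total duration $T$. Duhamel's formula bounds the change in the evolution by $\delta T$. The fidelity is then at least $1-(\sqrt\varepsilon+\delta T)^2$, for static or time-dependent noise. The shorter sequences above improve this bound, but they do not actively cancel noise.

## 4. Conclusion

The pulse sets of [1] allow universal state preparation at any prescribed fidelity, with a worst-case guarantee and no training. Pairing and reversal lower the general inverse-free qubit exponent from 2.988 to 2.03. This is also below the previous exponent obtained with Pauli gates. For the Xmon qubit, the exponent is asymptotically optimal.

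These results are asymptotic, and the constants are large. We report no simulations and claim no advantage at the short fixed durations tested in [1]. It remains open whether the general qubit exponent can be brought below 2, and whether an inverse-free exponent can be independent of $d$.

## 5. Models

We use the Hamiltonians and actions of [1], with $\hbar=1$ and global phases ignored. Every pulse duration $\mathrm dt$ there is a rational multiple of $\pi$.

### 5.1 Singlet-triplet qubits in double quantum dots

For one qubit, $H=J\sigma_z+\sigma_x$ with $J\in\{0,1,2,3\}$. The actions $J=1,2$ rotate by $2\sqrt2\,\mathrm dt$ and $2\sqrt5\,\mathrm dt$ about different axes. Both angles are irrational multiples of $\pi$, so the generated group is dense. Theorem 1(a) applies.

For two qubits, $J_1,J_2\in\{1,\dots,5\}$ and

$$2H=\operatorname{diag}(J_1+J_2,\;J_1-J_2,\;J_2-J_1,\;J_1J_2-J_1-J_2)+\Gamma+\Gamma^\dagger,$$

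where $\Gamma=E_{21}+E_{24}+E_{13}+E_{43}$ in matrix units. At $(J_1,J_2)=(1,3)$ and $(3,1)$, the characteristic polynomial of $2H$ is

$$\lambda^4-3\lambda^3-12\lambda^2+18\lambda+16.$$

Modulo 3, this is the product of the irreducible quadratics $\lambda^2\pm\lambda-1$. Any rational factorization must therefore have two quadratic factors, with constant terms $\{2,8\}$, $\{-4,-4\}$ or $\{-1,-16\}$. Comparing coefficients excludes all three, so the polynomial is irreducible.

Suppose a combination $\sum n_l\lambda_l$ of its roots is rational, where the $n_l$ are integers with $\sum n_l=0$. Averaging over the Galois group shows that the combination is zero. By Kronecker's theorem, the closure of the powers of each of these two pulses contains $e^{-itH}$ for all $t$.

Modulo scalars, the complexified Lie algebra of the closed group therefore contains both Hamiltonians. It also contains their difference, a multiple of $\Delta=\operatorname{diag}(0,1,-1,0)$. Decomposing under $\mathrm{ad}\,\Delta$ yields $\Gamma$, $\Gamma^\dagger$ and $\operatorname{diag}(4,0,0,-1)$.

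The adjoint action of the last matrix has the distinct eigenvalues $-4,1,4,-1$ on the four terms of $\Gamma$. So the algebra contains each term and its adjoint, and these generate $\mathfrak{sl}_4$. Theorem 2 applies.

### 5.2 Superconducting Xmon qubits

For one qubit, the actions are rotations about the coordinate axes by integer multiples of $\mathrm dt\in\{\pi/3,\pi/5,\pi/10,\pi/20\}$. Every pulse has finite order, so its inverse is a word. The rotations by $\mathrm dt<2\pi/5$ about $x$ and $y$ generate a dense group, by Section 2.1. Their order is 6, 10, 20 or 40, so Theorem 1(c) applies.

For two qubits, $\mathrm dt=\pi/4$, and the coupling $\frac12(\sigma_x^1\sigma_x^2+\sigma_y^1\sigma_y^2)$ is added to the drives. Apply only the drive $\pm\frac12\sigma_x^1$. The operator $\sigma_x^1\sigma_x^2$ commutes with the other terms, so the 16th power of this pulse is

$$\exp\big[-2\pi i(\sigma_y^1\sigma_y^2\pm\sigma_x^1)\big].$$

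The operator in parentheses has eigenvalues $\pm\sqrt2$, so the closed group contains the whole one-parameter group it generates. Using both signs gives the generators $\sigma_x^1$ and $\sigma_y^1\sigma_y^2$ separately. The same argument gives $\sigma_y^1$, $\sigma_x^2$ and $\sigma_y^2$. Together these generate $\mathfrak{su}(4)$, and Theorem 2 applies.

## References

1. R.-H. He, H.-D. Liu, S.-B. Wang, J. Wu, S.-S. Nie and Z.-M. Wang, *Universal quantum state preparation via revised greedy algorithm*, arXiv:2108.03351.
2. Z.-W. Wang and Z.-M. Wang, *Arbitrary quantum states preparation aided by deep reinforcement learning*, arXiv:2407.16368.
3. C. M. Dawson and M. A. Nielsen, *The Solovay-Kitaev algorithm*, arXiv:quant-ph/0505030.
4. G. Kuperberg, *Breaking the cubic barrier in the Solovay–Kitaev algorithm*, arXiv:2306.13158.
5. G. Yehuda, *Improved almost laws for SO(3)*, arXiv:2607.15811.
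6. A. Bouland and T. Giurgică-Tiron, *Efficient universal quantum compilation: an inverse-free Solovay-Kitaev algorithm*, arXiv:2112.02040.
7. A. Bouland, V. Shyaka and C. Zhang, *Breaking the cubic barrier for the inverse-free Solovay-Kitaev algorithm*, arXiv:2610.03655.
8. N. J. Ross and P. Selinger, *Optimal ancilla-free Clifford+T approximation of z-rotations*, arXiv:1403.2975.
9. R. D. Horowitz, Comm. Pure Appl. Math. **25**, 635 (1972).
10. M. H. Levitt and R. R. Ernst, J. Magn. Reson. **55**, 247 (1983).
11. L. K. Grover, Phys. Rev. Lett. **95**, 150501 (2005). For Reichardt's generalization, see C. Griffin and S. X. Cui, arXiv:2109.05138.
12. B. T. Torosov and N. V. Vitanov, Phys. Rev. A **83**, 053420 (2011).
13. W. G. Chambers, Phys. Rev. **140**, A135 (1965).
14. I. S. B. Sardharwalla, T. S. Cubitt, A. W. Harrow and N. Linden, *Universal refocusing of systematic quantum noise*, arXiv:1602.07963.
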